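\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uk}{u^k}
\newcommand{\vk}{v^k}
\newcommand{\wk}{w^k}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\ow}{\overline{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of self-similar fast-reaction limits on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crooks and Hilhorst proved that solutions of a two-component reaction-diffusion system on the line or half-line, with one or both reactants mobile, approach one of four explicit self-similar profiles, both as the reaction rate $k$ tends to infinity and as $t\to\infty$ for fixed $k$. We give a short, self-contained proof. A weighted energy inequality bounds the distance from the profile by the overlap of the two reactants. This one inequality replaces the estimates of translates, the strong compactness argument and the uniqueness theory for the limit problem. The proof asks less of the reaction term and of the data, and gives the long-time limit without passing to a subsequence.
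\end{abstract}

\maketitle

\section{Introduction}

\noindent The system
\begin{equation}\label{system}
\begin{aligned}
\uk_t&=d_u\uk_{xx}-kF(\uk,\vk) &&\mbox{in } Q_T:=\Omega\times(0,T),\\
\vk_t&=d_v\vk_{xx}-kF(\uk,\vk) &&\mbox{in } Q_T,\\
\uk(\cdot,0)&=\uk_0,\quad \vk(\cdot,0)=\vk_0 &&\mbox{in }\Omega,
\end{aligned}
\end{equation}
governs the concentrations of two chemicals that consume one another in a reaction $A+B\to C$ with rate constant $k$. Here $d_u>0$ and $d_v\geq0$, so the second chemical may be immobile. For large $k$ the reactants separate, and the question is how the front between them moves. Evans \cite{evans} studied this limit for two mobile reactants in a bounded domain. Hilhorst, van der Hout and Peletier \cite{hhp1,hhp2} found a self-similar limit on the half-line when $d_v=0$ and the initial data are constant. Crooks and Hilhorst \cite{CH} then treated the line and the half-line, with $d_v>0$ or $d_v=0$ and with general data. The purpose of this paper is to give a simpler proof of their theorem.

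\medskip
\noindent As in \cite{CH}, problem $(P_1^k)$ is \eqref{system} with $\Omega=\R$, and problem $(P_2^k)$ is \eqref{system} with $\Omega=(0,\infty)$ and
$$\uk(0,t)=U_0,\qquad d_v\vk_x(0,t)=0\qquad\mbox{for } t\in(0,T).$$
The constants $U_0,V_0$ are positive, and $(u_0^\infty,v_0^\infty)$ denotes the pair equal to $(U_0,0)$ for $x<0$ and to $(0,V_0)$ for $x>0$. We assume that
\begin{itemize}
\item[(i)] $F:[0,\infty)^2\to[0,\infty)$ is continuous, and $F(r,s)>0$ if and only if $rs>0$;
\item[(ii)] $0\leq \uk_0,\vk_0\leq M$ for some fixed $M\geq\max\{U_0,V_0\}$;
\item[(iii)] $\eps_k:=\|\uk_0-u_0^\infty\|_{L^1(\Omega)}+\|\vk_0-v_0^\infty\|_{L^1(\Omega)}\to0$ as $k\to\infty$.
\end{itemize}
These conditions are among those imposed in \cite{CH}. The further condition there that $F$ be non-decreasing in each variable is used below only to prove existence and uniqueness for fixed $k$. H\"older continuity of $F$, smoothness of the data and control of their translates are not needed.

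\medskip
\noindent The four limits can be written together. Put $\ell=-\infty$ for $(P_1^k)$ and $\ell=0$ for $(P_2^k)$, and let
$$A(a)=\int_\ell^a e^{\frac{a^2-s^2}{4d_u}}\,ds,\qquad B(a)=\int_a^\infty e^{\frac{a^2-s^2}{4d_v}}\,ds,$$
where $B$ is used only if $d_v>0$. Let $a\in\Omega$ be the root of
\begin{equation}\label{root}
d_uU_0B(a)=d_vV_0A(a)\quad\mbox{if } d_v>0,\qquad\quad 2d_uU_0=V_0\,aA(a)\quad\mbox{if } d_v=0,
\end{equation}
which exists and is unique by Lemma \ref{lemprofile}, and define
\begin{equation}\label{profile}
f(\eta)=\begin{cases}
U_0\Bigl(1-\int_\ell^\eta e^{-s^2/4d_u}ds\Big/\int_\ell^a e^{-s^2/4d_u}ds\Bigr), &\eta\leq a,\\[6pt]
-V_0\Bigl(1-\int_\eta^\infty e^{-s^2/4d_v}ds\Big/\int_a^\infty e^{-s^2/4d_v}ds\Bigr), &\eta>a,\ d_v>0,\\[6pt]
-V_0, &\eta>a,\ d_v=0.
\end{cases}
\end{equation}
With $s^+=\max\{s,0\}$ and $s^-=\min\{s,0\}$, we reserve the letters $w,u,v$ for
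\begin{equation}\label{wuv}
w(x,t)=f(x/\sqrt t),\qquad u=w^+,\qquad v=-w^-.
\end{equation}
Theorems \ref{thmwhole} and \ref{thmhalf} show that $(\uk,\vk)\to(u,v)$ as $k\to\infty$, and that $w$ is the only bounded weak solution of the limit problem. They contain \cite[Lemmas 2.19, 2.23, Theorem 2.26]{CH} and \cite[Lemmas 3.11, 3.14, Theorem 3.16]{CH} respectively. Theorem \ref{thmlong} gives convergence to the same profile as $t\to\infty$, which \cite[Theorems 4.1, 4.2]{CH} obtain along a sequence of times.

\medskip
\noindent The proof in \cite{CH} estimates space and time translates uniformly in $k$, extracts a limit by the Riesz--Fr\'echet--Kolmogorov theorem, and identifies it by means of uniqueness results for degenerate parabolic equations quoted from the literature. Crooks and Du \cite{CD} extended the results to nonlinear diffusion. Murakawa \cite{Mu21} also estimates translates, for a general class of systems on bounded domains. Tsukamoto \cite{Ts}, working with $d_v=0$ on bounded domains, obtains compactness of $\uk$ from a bound on $\uk_t$ instead; in the Stefan regime he obtains weak-$*$ convergence for the immobile component, and again identifies the limit by uniqueness.

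\medskip
\noindent Since the limit is explicit, we simply subtract it. The errors $p=\uk-u$ and $q=\vk-v$ satisfy
$$(p-q)_t=(d_up-d_vq)_{xx}.$$
Integrate in time and multiply by $d_up-d_vq$. Apart from initial and boundary terms, this gives
$$\iint (d_up^2+d_vq^2)\;\leq\;(d_u+d_v)\iint pq\;\leq\;(d_u+d_v)\iint\uk\vk,$$
where the second inequality holds because $uv=0$ and all concentrations are non-negative. The right-hand side is small when the reaction is fast. Proposition \ref{propstab} makes this rigorous, and it also yields uniqueness for the limit problem.

\medskip
\noindent The multiplier comes from the uniqueness proof of Oleinik, Kalashnikov and Chzhou \cite{OKC} for the filtration equation. Energy methods have long been used to bound the error in approximations of degenerate parabolic problems; see Magenes, Nochetto and Verdi \cite{MNV} and Murakawa \cite{Mu07}. Moreover, \cite[Section 1]{Mu21} records that error estimates are known for the system of Evans. So no novelty is claimed for the principle of estimating the error directly. The contribution here is an inequality that does not involve $F$ and that covers unbounded domains, both values of $\ell$ and all $d_v\geq0$, together with the short route from it to the full theorem. The bounds in Lemma \ref{lembounds} and the sign condition in Proposition \ref{propexist} are taken from \cite{CH} and are proved again. The scaling in Section \ref{seclong} is Kamin's \cite{Kamin}, applied as in \cite{hhp1,CH}.

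\medskip
\noindent Section \ref{secwhole} treats the whole line. Section \ref{sechalf} deals with the one boundary term that is new on the half-line, and Section \ref{seclong} concerns long-time behaviour.

\medskip
\noindent By a \emph{solution} we mean a pair $\uk,\vk\in C([0,T];L^1_{loc}(\overline\Omega))$ with values in $[0,M]$, such that $\uk_t$, $\uk_{xx}$, $\vk_t$ and $d_v\vk_{xx}$ lie in $L^2_{loc}(\overline\Omega\times(0,T])$, and the equations and the initial and boundary conditions hold almost everywhere. This class includes the solutions of \cite{CH}. Integrals from time $0$ are obtained by integrating from time $\delta$ and letting $\delta\to0$. We write $\iint$ for the integral over $Q_T$, and set
$$d=d_u+d_v,\qquad \rho(x,t)=e^{-|x|-dt},\qquad \wk=\uk-\vk,\qquad \wk_0=\uk_0-\vk_0,\qquad w_0=u_0^\infty-v_0^\infty.$$
In statements about $k\to\infty$ we assume that $\eps_k\leq1$, and $C$ denotes constants independent of $k$.

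\section{The problem $(P_1^k)$ on the whole line}\label{secwhole}

\subsection{Existence and uniqueness for fixed $k$}
We include the following result for completeness. The convergence proofs do not use it, and apply to any choice of solutions.

\begin{proposition}\label{propexist}
If $F$ is non-decreasing in each variable, then $(P_1^k)$ has exactly one solution.
\end{proposition}

\begin{proof}
Let $F_n$ be the Bernstein polynomials of $F$ on $[0,M]^2$. They are non-negative there and vanish on the axes, and $\delta_n:=\max_{[0,M]^2}|F_n-F|\to0$. Extend $F_n$ to a Lipschitz function on $\R^2$ by truncating its arguments. Picard iteration in Duhamel's formula gives a bounded solution $(u_n,v_n)$ with $F_n$ in place of $F$, and the scalar maximum principle shows that $0\leq u_n,v_n\leq M$.

Let $p=u_n-u_m$ and $q=v_n-v_m$. By monotonicity, $(\sgn p+\sgn q)\{F(u_n,v_n)-F(u_m,v_m)\}\geq0$. Kato's inequality $p_{xx}\sgn p\leq|p|_{xx}$ therefore gives
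$$(|p|+|q|)_t\leq(d_u|p|+d_v|q|)_{xx}+2k(\delta_n+\delta_m).$$
Test this with $\sigma=1/\cosh x$, which satisfies $\sigma''\leq\sigma$. By Gronwall's lemma,
$$\int_\Omega\sigma\,(|p|+|q|)(x,t)\,dx\leq 2\pi kTe^{dT}(\delta_n+\delta_m)\qquad\mbox{for } t\leq T.$$
Thus $(u_n,v_n)$ converges. The limit satisfies Duhamel's formula with the bounded source $-kF$, so it has the required regularity by linear theory. The same estimate, with $\delta_n=\delta_m=0$, proves uniqueness.
\end{proof}

\subsection{A priori bounds}
Fix a smooth $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,\frac12]$ and $\theta=0$ on $[1,\infty)$, and put $\tilde u=U_0\theta$.

\begin{lemma}\label{lembounds}
Solutions of $(P_1^k)$ satisfy
$$k\iint F(\uk,\vk)\leq C,\qquad \|\uk-\tilde u\|_{L^2(0,T;H^1(\Omega))}\leq C,\qquad d_v\iint(\vk_x)^2\leq C.$$
\end{lemma}

\begin{proof}
For $L\geq2$ let $\phi(x)=\theta(|x|/L)$. The second derivatives of $\phi$, $(1-\theta)\phi$ and $\theta\phi$ are bounded in $L^1$ independently of $L$. Multiply the equation for $\uk$ by $(1-\theta)\phi$ and that for $\vk$ by $\theta\phi$, add, and integrate. Dropping the non-negative terms at time $T$ leaves
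$$k\iint\phi F\leq\int_\Omega\{(1-\theta)\uk_0+\theta\vk_0\}\,dx+\iint\bigl\{d_u\uk\,((1-\theta)\phi)''+d_v\vk\,(\theta\phi)''\bigr\}\leq C.$$
The first bound follows as $L\to\infty$.

Next, $y=\uk-\tilde u$ satisfies $|y|\leq M$ and $y_t=d_uy_{xx}+g$, where $g=d_u\tilde u''-kF$ is now known to be bounded in $L^1(Q_T)$. Multiplication by $\phi y$ gives
$$\frac12\int_\Omega\phi\,y(x,t)^2\,dx+d_u\int_0^t\!\!\int_\Omega\phi\,y_x^2\leq\frac12\int_\Omega y(x,0)^2\,dx+M\iint|g|+\frac{d_uM^2}{2}\iint|\phi''|\leq C,$$
and the second bound follows as $L\to\infty$. For the third, argue in the same way with $y=\vk-V_0(1-\theta)$.
\end{proof}

\begin{corollary}\label{corseg}
$\iint\rho\,\uk\vk\to0$ as $k\to\infty$.
\end{corollary}

\begin{proof}
For $\delta>0$, $F$ is continuous and positive on the compact set $\{(r,s)\in[0,M]^2:rs\geq\delta\}$. Hence $rs\leq\delta+C_\delta F(r,s)$ on $[0,M]^2$, and so $\iint\rho\,\uk\vk\leq 2T\delta+C_\delta C/k$.
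\end{proof}

\subsection{The limit $k\to\infty$}
Let $\D(s)=d_us^++d_vs^-$. The limit problem $(P_1^{limit})$ is $\ow_t=\D(\ow)_{xx}$, $\ow(\cdot,0)=w_0$. As in \cite{CH}, a \emph{weak solution} is a bounded function $\ow$ such that
\begin{equation}\label{weak}
\iint(\ow\psi_t+\D(\ow)\psi_{xx})=-\int_\Omega w_0\,\psi(x,0)\,dx
\end{equation}
for all smooth $\psi$ that vanish for $t=T$ and for large $|x|$. On writing $\psi(x,t)=\int_t^T\zeta(x,s)\,ds$, we see that this is equivalent to the equation
\begin{equation}\label{intlimit}
\Bigl(\int_0^t\D(\ow)\,ds\Bigr)_{xx}=\ow-w_0
\end{equation}
in the sense of distributions. Similarly, subtracting the equations in \eqref{system} and integrating in time gives
\begin{equation}\label{intk}
\Bigl(\int_0^t(d_u\uk-d_v\vk)\,ds\Bigr)_{xx}=\uk-\vk-\wk_0\qquad\mbox{for each } t\in[0,T].
\end{equation}

\noindent We first check the profile, for both values of $\ell$ at once.

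\begin{lemma}\label{lemprofile}
Equation \eqref{root} has exactly one root $a\in\Omega$, and $a>0$ if $d_v=0$. The function $w$ in \eqref{wuv} satisfies \eqref{intlimit} in $\Omega$ for each $t>0$.
\end{lemma}

\begin{proof}
The substitutions $s=a\mp r$ give
$$A(a)=\int_0^{a-\ell}e^{\frac{r(2a-r)}{4d_u}}\,dr,\qquad B(a)=\int_0^\infty e^{-\frac{r(2a+r)}{4d_v}}\,dr.$$
So $A$ increases continuously from $0$ to $\infty$ on $\Omega$, while $B$ is continuous, positive and decreasing. Hence $A/B$ on $\Omega$, and $aA(a)$ on $(0,\infty)$, increase strictly from $0$ to $\infty$. This proves the first assertion.

Let $g=\D(f)$. This function is continuous, and $g''+\frac\eta2f'=0$ on each side of $a$. As a distribution, $g''+\frac\eta2f'$ is therefore a point mass at $a$ of size
$$g'(a+)-g'(a-)+\frac a2\bigl(f(a+)-f(a-)\bigr)=\frac{d_uU_0}{A(a)}-\begin{cases}d_vV_0/B(a),&d_v>0,\\ aV_0/2,&d_v=0,\end{cases}$$
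and this vanishes by \eqref{root}. Thus $w_t=\D(w)_{xx}$ in distributions for $t>0$. Since $w\in C([0,T];L^1_{loc}(\overline\Omega))$ with $w(\cdot,0)=w_0$, integration in time gives \eqref{intlimit}.
\end{proof}

\noindent The next two results are the core of the paper.

\begin{lemma}\label{lemenergy}
Let $z\in L^\infty(Q_T)$ and $Z=\int_0^tz\,ds$, and suppose that $Z_{xx}\in L^\infty(Q_T)$. Then
$$\iint\rho\,zZ_{xx}\leq\frac1{2d}\iint\rho\,z^2.$$
\end{lemma}

\begin{proof}
By Taylor's formula, $\|Z_x\|_\infty\leq2\|Z\|_\infty+\|Z_{xx}\|_\infty$. Put $Z=0$ for $t\leq0$ and let $z^h(t)=(Z(t)-Z(t-h))/h$ for $h>0$. Integration by parts in $x$ gives
\begin{equation}\label{parts}
\iint\rho\,z^hZ_{xx}=-\iint\rho\,z^h_xZ_x-\iint\rho_x\,z^hZ_x.
\end{equation}
Now $2h\,z^h_xZ_x\geq Z_x(t)^2-Z_x(t-h)^2$, while $\rho(x,t+h)=e^{-dh}\rho(x,t)$ and $|\rho_x|=\rho$. Hence
$$\iint\rho\,z^hZ_{xx}\leq-\frac{1-e^{-dh}}{2h}\iint\rho\,Z_x^2+\iint\rho\,|z^h||Z_x|.$$
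Let $h\to0$, so that $z^h\to z$ boundedly almost everywhere, and use $|z||Z_x|-\frac d2Z_x^2\leq\frac1{2d}z^2$.
\end{proof}

\begin{proposition}\label{propstab}
Suppose that $0\leq\ou,\ov\leq M$ in $Q_T$, that $|\ow_0|\leq M$ in $\Omega$, and that
$$\Bigl(\int_0^t(d_u\ou-d_v\ov)\,ds\Bigr)_{xx}=\ou-\ov-\ow_0.$$
Then
\begin{equation}\label{stab}
\iint\rho\,\bigl\{d_u(\ou-u)^2+d_v(\ov-v)^2+2d\,u\ov\bigr\}\leq2d\iint\rho\,\ou\,\ov+2dMT\,\|\ow_0-w_0\|_{L^1(\Omega)}.
\end{equation}
\end{proposition}

\begin{proof}
Put $p=\ou-u$, $q=\ov-v$, $z=d_up-d_vq$ and $E=d_up^2+d_vq^2$. By Lemma \ref{lemprofile}, $Z=\int_0^tz\,ds$ satisfies
\begin{equation}\label{Zeq}
Z_{xx}=p-q-(\ow_0-w_0).
\end{equation}
We have $z(p-q)=E-d\,pq$ and $|z|\leq dM$, and $z^2\leq dE$ by the Cauchy--Schwarz inequality. So Lemma \ref{lemenergy} gives
$$\iint\rho\,(E-d\,pq)\leq\frac12\iint\rho E+dMT\,\|\ow_0-w_0\|_{L^1(\Omega)}.$$
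Since $uv=0$, we also have $pq=\ou\,\ov-\ou v-u\ov\leq\ou\,\ov-u\ov$, and \eqref{stab} follows.
\end{proof}

\begin{theorem}\label{thmwhole}
Let $d_u>0$ and $d_v\geq0$, and let $w,u,v$ be given by \eqref{root}--\eqref{wuv} with $\ell=-\infty$. Then $w$ is the unique weak solution of $(P_1^{limit})$. If $(\uk,\vk)$ are solutions of $(P_1^k)$, then as $k\to\infty$,
\begin{gather*}
\uk\to u\quad\mbox{and}\quad\vk\to v\quad\mbox{in } L^2((-J,J)\times(0,T))\ \mbox{ for each } J>0,\\
\uk-\tilde u\rightharpoonup u-\tilde u\quad\mbox{in } L^2(0,T;H^1(\R)).
\end{gather*}
\end{theorem}

\begin{proof}
By Lemma \ref{lemprofile}, $w$ is a weak solution. If $\ow$ is another, apply Proposition \ref{propstab} to $\ou=\ow^+$, $\ov=-\ow^-$ and $\ow_0=w_0$, increasing $M$ if necessary. The right-hand side of \eqref{stab} is zero, so $\D(\ow)=\D(w)$, and then $\ow=w$ by \eqref{intlimit}.

By \eqref{intk}, the proposition also applies to $\uk$, $\vk$ and $\wk_0$. With $p=\uk-u$ and $q=\vk-v$, Corollary \ref{corseg} and (iii) give
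\begin{equation}\label{conv}
\iint\rho\,(d_up^2+d_vq^2+u\vk)\to0.
\end{equation}
This proves the strong convergence of $\uk$, and that of $\vk$ if $d_v>0$. The weak convergence follows from the second bound in Lemma \ref{lembounds}.

It remains to treat $\vk$ when $d_v=0$. Since $p\to0$ and $Z=d_u\int_0^tp\,ds\to0$ locally in $L^2$, \eqref{Zeq} shows that $q\to0$ in distributions. As $q$ is bounded, $\iint\rho q\to0$. We claim that also $\iint\rho q^+\to0$. In the region $x<a\sqrt t$ we have $u>0$ and $q=\vk$, so there $q\to0$ locally in measure, by the last term of \eqref{conv}. In the region $x>a\sqrt t>0$ we have $v=V_0$, and $\vk_t\leq0$ gives $q\leq\vk_0-V_0$, whose positive part has integral at most $T\eps_k$. This proves the claim. Hence
$$\iint\rho\,q^2\leq M\iint\rho\,|q|=M\iint\rho\,(2q^+-q)\to0.\qedhere$$
\end{proof}

\noindent The argument is quantitative. For instance, if $F(r,s)=rs$, then \eqref{stab} and Lemma \ref{lembounds} bound the integral in \eqref{conv} by $C(k^{-1}+\eps_k)$.

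\section{The problem $(P_2^k)$ on the half-line}\label{sechalf}

\subsection{Existence, uniqueness and a priori bounds}
Now $\Omega=(0,\infty)$, $\ell=0$ and $w_0=-V_0$.

\begin{lemma}\label{lemhalf}
Proposition \ref{propexist}, Lemma \ref{lembounds} and Corollary \ref{corseg} hold for $(P_2^k)$, with $\uk-\tilde u$ bounded in $L^2(0,T;H^1_0(\Omega))$.
\end{lemma}

\begin{proof}
In Proposition \ref{propexist}, use the Dirichlet heat kernel for $u_n-U_0$ and, if $d_v>0$, the Neumann heat kernel for $v_n$. The proofs are otherwise unchanged, because every boundary term vanishes. Indeed, in Proposition \ref{propexist} we have $p=d_vq_x=\sigma'=0$ at $x=0$. In Lemma \ref{lembounds}, the functions $\theta$ and $\phi$ equal $1$ near $x=0$. So the multiplier $(1-\theta)\phi$ vanishes there, and the multiplier $\theta\phi$ is constant there and is applied to an equation with zero flux. Finally, the two choices of $y$ satisfy $y(0,t)=0$ and $d_vy_x(0,t)=0$ respectively.
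\end{proof}

\noindent When $d_v>0$, the boundary value of $\vk$ is not prescribed, and we need to know that it becomes small.

\begin{lemma}\label{lemtrace}
If $d_v>0$, then $\int_0^T\vk(0,t)\,dt\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $m=\uk\vk$. By Lemma \ref{lemhalf}, $m_x$ is bounded in $L^2(Q_T)$. So for $0<\delta<1$,
$$U_0\int_0^T\vk(0,t)\,dt=\int_0^Tm(0,t)\,dt\leq\int_0^T\!\!\int_0^\delta\Bigl(\frac m\delta+|m_x|\Bigr)\,dx\,dt\leq\frac C\delta\iint\rho\,m+C\sqrt\delta.$$
Let $k\to\infty$, using Corollary \ref{corseg}, and then let $\delta\to0$.
\end{proof}

\subsection{The limit $k\to\infty$}
The limit problem $(P_2^{limit})$ carries the boundary condition $\ow(0,t)=U_0$. Weak solutions are defined in \cite{CH} by \eqref{weak}, with test functions that also vanish at $x=0$, and with the extra term $-d_uU_0\int_0^T\psi_x(0,t)\,dt$ on the right. With $\psi=\int_t^T\zeta\,ds$ and $\Phi=\int_0^t\D(\ow)\,ds$, this identity reads
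$$\iint\{\Phi\zeta_{xx}-(\ow-w_0)\zeta\}=-\int_0^Td_uU_0\,t\,\zeta_x(0,t)\,dt.$$
It is therefore equivalent to \eqref{intlimit} together with $\Phi(0,t)=d_uU_0t$. The boundary value makes sense because $\Phi_{xx}$ is bounded. Since $f(0)=U_0$, Lemma \ref{lemprofile} shows that $w$ is a weak solution.

\begin{proposition}\label{propstabhalf}
Let $\ou,\ov,\ow_0$ satisfy the hypotheses of Proposition \ref{propstab} on the half-line. Suppose that $\int_0^t(d_u\ou-d_v\ov)\,ds$ has the value $d_uU_0t-\int_0^tb\,ds$ at $x=0$, where $b\in L^1(0,T)$. Then \eqref{stab} holds with $C\|b\|_{L^1(0,T)}$ added to its right-hand side, where $C$ depends only on $d$, $M$ and $T$.
\end{proposition}

\begin{proof}
The only change in the proofs of Lemma \ref{lemenergy} and Proposition \ref{propstab} is that the right-hand side of \eqref{parts} acquires the term
$$-\int_0^Te^{-dt}z^h(0,t)\,Z_x(0,t)\,dt.$$
Here $Z(0,t)=-\int_0^tb\,ds$, so $\|z^h(0,\cdot)\|_{L^1(0,T)}\leq\|b\|_{L^1(0,T)}$. Also $|Z_x|\leq2\|Z\|_\infty+\|Z_{xx}\|_\infty\leq2dMT+4M$, by \eqref{Zeq}.
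\end{proof}

\begin{theorem}\label{thmhalf}
Let $d_u>0$ and $d_v\geq0$, and let $w,u,v$ be given by \eqref{root}--\eqref{wuv} with $\ell=0$. Then $w$ is the unique weak solution of $(P_2^{limit})$. If $(\uk,\vk)$ are solutions of $(P_2^k)$, then as $k\to\infty$,
\begin{gather*}
\uk\to u\quad\mbox{and}\quad\vk\to v\quad\mbox{in } L^2((0,J)\times(0,T))\ \mbox{ for each } J>0,\\
\uk-\tilde u\rightharpoonup u-\tilde u\quad\mbox{in } L^2(0,T;H^1_0(0,\infty)).
\end{gather*}
\end{theorem}

\begin{proof}
Follow the proof of Theorem \ref{thmwhole}, with Proposition \ref{propstabhalf} in place of Proposition \ref{propstab}. For a second weak solution we have $b=0$. For $(\uk,\vk)$ we have $b=0$ if $d_v=0$, while if $d_v>0$ then $b=d_v\vk(0,\cdot)$, which tends to zero in $L^1(0,T)$ by Lemma \ref{lemtrace}. Thus uniqueness and \eqref{conv} hold as before, and the rest of that proof does not involve the boundary.
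\end{proof}

\section{The limit $t\to\infty$ with $k$ fixed}\label{seclong}

\noindent Kamin's scaling turns large times into fast reactions. To avoid subsequences, we first note that the fast-reaction limit also holds at a fixed time. In this section $\Omega$ is either domain, and $\Omega_J=\Omega\cap(-J,J)$.

\begin{lemma}\label{lemfixedtime}
In Theorems \ref{thmwhole} and \ref{thmhalf}, $\uk(\cdot,T)\to u(\cdot,T)$ and $\vk(\cdot,T)\to v(\cdot,T)$ in $L^2(\Omega_J)$ for each $J>0$.
\end{lemma}

\begin{proof}
Fix $0\leq\varphi\in C_c^\infty(\Omega)$ and let $N_k(t)=\int_\Omega\varphi\,\{(\uk)^2+(\vk)^2\}\,dx$. Multiplying the equations by $2\varphi\uk$ and $2\varphi\vk$ gives $N_k'\leq dM^2\|\varphi''\|_{L^1}$, so that
$$N_k(T)\leq\frac1h\int_{T-h}^TN_k\,dt+Ch\qquad\mbox{for } 0<h<T.$$
Letting $k\to\infty$ and then $h\to0$, we obtain $\limsup_k N_k(T)\leq\int_\Omega\varphi\,w(x,T)^2\,dx$. Next, \eqref{intk} and Lemma \ref{lemprofile} show that $\wk(\cdot,T)\to w(\cdot,T)$ in distributions, and hence weakly-$*$ in $L^\infty(\Omega)$. Finally, since $u^2+v^2=w^2$ and $\uk u+\vk v\geq\wk w$,
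$$(\uk-u)^2+(\vk-v)^2\leq(\uk)^2+(\vk)^2-2\wk w+w^2.$$
At time $T$, the integral of the right-hand side against $\varphi$ has upper limit at most zero. Since $\varphi$ is arbitrary and all the functions are uniformly bounded, the result follows.
\end{proof}

\begin{theorem}\label{thmlong}
Fix $k>0$. Let $(\uk,\vk)$ solve $(P_1^k)$ or $(P_2^k)$ for all $t>0$, with bounded non-negative data such that $\uk_0-u_0^\infty$ and $\vk_0-v_0^\infty$ belong to $L^1(\Omega)$, and let $f$ be the corresponding profile \eqref{profile}. Then for each $J>0$, as $t\to\infty$,
$$\frac1{\sqrt t}\int_{\Omega_{J\sqrt t}}\Bigl\{\Bigl|\uk(y,t)-f^+\Bigl(\frac y{\sqrt t}\Bigr)\Bigr|^2+\Bigl|\vk(y,t)+f^-\Bigl(\frac y{\sqrt t}\Bigr)\Bigr|^2\Bigr\}\,dy\to0.$$
\end{theorem}

\begin{proof}
The pair $(\uk,\vk)(\lambda x,\lambda^2t)$ solves the same problem with rate constant $k\lambda^2$, and the $L^1$ distance of its initial data from $(u_0^\infty,v_0^\infty)$ is $\eps_k/\lambda$. So Lemma \ref{lemfixedtime}, with $T=1$, shows that $(\uk,\vk)(\lambda\,\cdot\,,\lambda^2)\to(f^+,-f^-)$ in $L^2(\Omega_J)$ as $\lambda\to\infty$. Now put $\lambda=\sqrt t$ and $y=\lambda x$.
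\end{proof}

\begin{thebibliography}{99}

\bibitem{CD} E.C.M. Crooks and Y. Du, \emph{Fast reaction limit of reaction diffusion systems with nonlinear diffusion}, arXiv:2210.07053.

\bibitem{CH} E.C.M. Crooks and D. Hilhorst, \emph{Self-similar fast-reaction limits for reaction-diffusion systems on unbounded domains}, arXiv:1602.05049 (2016).

\bibitem{evans} L.C. Evans, \emph{A convergence theorem for a chemical diffusion-reaction system}, Houston J. Math. \textbf{6} (1980), 259--267.

\bibitem{hhp1} D. Hilhorst, R. van der Hout and L.A. Peletier, \emph{The fast reaction limit for a reaction-diffusion system}, J. Math. Anal. Appl. \textbf{199} (1996), 349--373.

\bibitem{hhp2} D. Hilhorst, R. van der Hout and L.A. Peletier, \emph{Diffusion in the presence of fast reaction: the case of a general monotone reaction term}, J. Math. Sci. Univ. Tokyo \textbf{4} (1997), 469--517.

\bibitem{Kamin} S. Kamin (Kamenomostskaya), \emph{The asymptotic behaviour of the solution of the filtration equation}, Israel J. Math. \textbf{14} (1973), 76--87.

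\bibitem{MNV} E. Magenes, R.H. Nochetto and C. Verdi, \emph{Energy error estimates for a linear scheme to approximate nonlinear parabolic problems}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987), 655--678.

\bibitem{Mu07} H. Murakawa, \emph{Reaction-diffusion system approximation to degenerate parabolic systems}, Nonlinearity \textbf{20} (2007), 2319--2332.

\bibitem{Mu21} H. Murakawa, \emph{Fast reaction limit of reaction-diffusion systems}, arXiv:1901.04278.

\bibitem{OKC} O.A. Oleinik, A.S. Kalashnikov and Chzhou Yui-Lin, \emph{The Cauchy problem and boundary problems for equations of the type of non-stationary filtration}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{22} (1958), 667--704.

\bibitem{Ts} Y. Tsukamoto, \emph{Classification of fast reaction limits for a two-component reaction-diffusion system}, arXiv:2611.31697 (2026).

\end{thebibliography}

\end{document}
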